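# A short proof of Kielak's polytope theorem for Bieri–Neumann–Strebel invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kielak proved that the BNS invariants of four classes of groups are determined by integral polytopes. He deduced this from two theorems on Newton polytopes of Dieudonné determinants. We show that neither theorem is needed: the Newton polytope of a common denominator of an inverse matrix suffices, by a geometric series argument. We then give short proofs of both determinant theorems and recover the refinements with marked vertices.

## 1. Introduction

Let $H$ be a finitely generated free abelian group, written additively, and let $V=\operatorname{Hom}(H,\mathbb R)$. An *integral polytope* is the convex hull in $H\otimes\mathbb R$ of a finite non-empty subset of $H$. Write $F_\phi(P)$ for the face of $P$ on which $\phi\in V$ is minimal. A set $\Omega\subseteq V$ is *determined by $P$* if whether $\phi\in\Omega$ depends only on $F_\phi(P)$. Each vertex $w$ of $P$ has an open convex *vertex cone*
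$$N_w=\{\phi\in V : F_\phi(P)=\{w\}\}.$$

For a finitely generated group $G$ we take $H=H_1(G;\mathbb Z)/\text{torsion}$. The BNS invariant $\Sigma(G)$ is an open cone in $V\setminus\{0\}$ [BNS]; our sign conventions are those of [Ki]. The group is *agrarian* if $\mathbb ZG$ embeds in a skew field. The main theorem of [Ki] is the following.

**Theorem A.** *The invariant $\Sigma(G)$ is determined by an integral polytope if $G$ is*

1. *a descending HNN extension of a finitely generated free group;*
2. *the fundamental group of a compact connected oriented 3-manifold;*
3. *an agrarian Poincaré duality group of dimension 3 and type $\mathtt F$; or*
4. *an agrarian group of deficiency one.*

For an $H$-graded ring $S=\bigoplus_h S_h$, the *Novikov ring* $\widehat S^\phi$ consists of the formal series $x=\sum_h x_h$, with $x_h\in S_h$, such that $\{h\in\operatorname{supp}x:\phi(h)\le c\}$ is finite for every $c\in\mathbb R$. For $S=\mathbb ZG$, graded through $G\to H$, this is the usual Novikov ring.

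Throughout, $R=K*H$ is a *crossed product* (twisted group ring) over a skew field $K$. This means that $R$ is $H$-graded, $R_0=K$, and every $R_h$ contains a unit. All non-zero homogeneous elements are then units. As an iterated skew Laurent polynomial ring, $R$ is a Noetherian domain. So it has a skew field of fractions $D$, in which any finite set has a common left denominator.

The *Newton polytope* $P(p)$ of $0\ne p\in R$ is the convex hull of $\operatorname{supp}p$. For a fraction, $P(q^{-1}p)$ is the formal Minkowski difference $P(p)-P(q)$. It is a *single polytope* $P$ if $P(p)=P+P(q)$. For $A\in GL_n(D)$ put $P(A)=P(\det A)$, using the Dieudonné determinant. The two main technical results of [Ki], Theorems 3.14 and 3.30, are contained in the next statement.

**Theorem B.** *Let $A\in M_n(R)$ be invertible over $D$.*

- **(a)** *$P(A)$ is a single integral polytope.*
- **(b)** *If $A$ has a right inverse over $\widehat R^\phi$, then $\phi$ lies in a vertex cone of $P(A)$.*
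- **(c)** *For each vertex $w$ of $P(A)$, one matrix of series is a two-sided inverse of $A$ over $\widehat R^\psi$ for all $\psi\in N_w$.*

### Previous work

Case (2) of Theorem A goes back to Thurston [Th] and Bieri–Neumann–Strebel [BNS]. Henneke and Kielak [HK] sharpened case (4), building on [Ki], so that only vertices are marked. Jaikin-Zapirain, Kudlinska and Sánchez-Peralta [JKS] and Chen [Ch] extend the theory to modules and rectangular matrices, using Theorem B(a) as an input.

The proofs in [Ki] are the only ones I know of Theorems A and B in full. There, B(a) uses Funke's criterion for single polytopes [Fu]. The proof of B(c) uses Malcev–Neumann series, patching of local inverses, and a three-step analysis of a possible exceptional set of characters. Theorem A is deduced from all of Theorem B.

### What is new

1. **Theorem A is proved without Theorem B** (§§2–3). The proof uses no determinants, Euclidean algorithm, Malcev–Neumann series or differences of polytopes. Proposition 2 replaces them all.
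2. **Theorem B(c) follows from one inequality** (§4): a concave function lies below its tangent planes. The same inequality replaces Funke's criterion in B(a).
3. **One block matrix treats all four classes.** It also gives the marked-vertex refinements uniformly (Theorem C in §5). These now include Poincaré duality groups, for which [Ki, §5.8] leaves the refinement open.

Some ingredients are borrowed. Truncating inverses, summing geometric series and averaging characters all occur in [Ki], whose argument for B(b) we also follow. The Euclidean step in B(a), used in [Ki], and the use of a degree-zero group element in §5 go back to Friedl and Harvey [FH]. The graded embedding in §3.2 is a form of the rationalisation of [HK]. These steps are all proved below, and no result of [Ki] is assumed.

### Results that we quote

Besides textbook algebra and topology, Theorem A uses three facts. None concerns polytopes.

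- **(S)** (Sikorav; see [Bi, Theorem 2].) Let $G$ be of type $\mathtt{FP}_m$ and $\phi\ne0$. Then $\phi\in\Sigma^m(G;\mathbb Z)$ if and only if $H_i(G;\widehat{\mathbb ZG}^\phi)=0$ for all $i\le m$. Here $\Sigma^1(G;\mathbb Z)=\Sigma(G)$.
- **(L)** (Linnell [Li].) Let $\mathcal C$ be the smallest class of groups that contains the free groups and is closed under directed unions and under extensions with elementary amenable quotient. Torsion-free groups in $\mathcal C$ satisfy the Atiyah conjecture and are agrarian.
- **(H)** ([BNS, §§3–4]; see also [Br].) No character in $\Sigma(G)$ factors through a non-abelian free quotient of $G$. If $G$ is an HNN extension with finitely generated base and edge groups and associated character $\phi$, then one of $\pm\phi$ lies in $\Sigma(G)$ if and only if one of the two edge inclusions is onto.

## 2. A common denominator is enough

Let $S$ be an $H$-graded ring. All the rings $\widehat S^\phi$ lie in the $S$-bimodule $\prod_h S_h$. In particular, the product of a series with an element of $S$ does not depend on $\phi$.

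The support of a matrix is the union of the supports of its entries. Put $v_\phi(X)=\min\phi(\operatorname{supp}X)$, with $v_\phi(0)=\infty$. Then $v_\phi(XY)\ge v_\phi(X)+v_\phi(Y)$. Equality holds for elements of $\widehat R^\phi$, because their lowest-order parts multiply in the domain $R$. So $\widehat R^\phi$ is a domain.

Call a character *generic* if it is injective on $H$. Generic characters are dense in $V$.

**Lemma 1.**

- **(i)** *If $E$ is a square matrix over $S$, the series $\sum_{k\ge0}E^k$ inverts $I-E$ over $\widehat S^\psi$ for all $\psi$ in the open set $\{\psi: v_\psi(E)>0\}$.*
- **(ii)** *If a matrix $A$ over $S$ has a right inverse over $\widehat S^\phi$, then $AX=I-E$ for some $X,E$ over $S$ with $v_\phi(E)>0$. The analogous statement holds for left inverses.*
- **(iii)** *If $0\ne q\in R$ and $w$ is a vertex of $P(q)$, then one series inverts $q$ in $\widehat R^\psi$ for all $\psi\in N_w$.*

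*Proof.* (i) We have $v_\psi(E^k)\ge k\,v_\psi(E)\to\infty$.

(ii) Let $Y$ be a right inverse, and let $X$ be the finite sum of its components $Y_h$ with $\phi(h)\le-v_\phi(A)$. Then $E=I-AX=A(Y-X)$ has $v_\phi(E)>0$.

(iii) Write $q=q_w(1-e)$ and apply (i) to $e$. ∎

For a square matrix $A$ over $S$, let $\Sigma(A)$ be the set of $\phi\in V$ for which $A$ has a right inverse over $\widehat S^\phi$.

**Proposition 2.** *Let $S$ be a graded subring of $R$, and let $A$ be a square matrix over $S$ with $\Sigma(A)\neq\emptyset$. Then $A$ is invertible over $D$. Write $A^{-1}=q^{-1}B$ with $0\ne q\in R$ and $B$ over $R$. Then $\Sigma(A)$ is determined by $P(q)$.*

*Proof.* Let $\phi\in\Sigma(A)$. By Lemma 1(i) and (ii), $A$ has a right inverse $Y=X\sum E^k$ that lies over $\widehat S^{\phi'}$ for all $\phi'$ near $\phi$.

If $A$ were singular over $D$, clearing denominators would give a row $b\ne0$ over $R$ with $bA=0$. This is impossible, since $b=bAY$. So $q$ and $B$ exist, and $BA=qI$ gives
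$$qY=B.$$

Now suppose $F_\psi(P(q))=F_\phi(P(q))=F$. Choose a generic $\eta$ so small that

- $Y$ lies over $\widehat S^{\phi+\eta}$ and $\widehat S^{\phi-\eta}$, and
- each of $\phi\pm\eta$ and $\psi\pm\eta$ attains its minimum on the finite set $\operatorname{supp}q$ only at points of $F$.

Both $\phi$ and $\psi$ are constant on $F$, and $\eta$ is injective on $H$. Hence $\phi+\eta$ and $\psi+\eta$ lie in the same vertex cone of $P(q)$. By Lemma 1(iii), one series $u$ inverts $q$ in both $\widehat R^{\phi+\eta}$ and $\widehat R^{\psi+\eta}$. Computing in the first ring gives $Y=uB$, so $Y$ also lies over the second.

The same argument with $-\eta$ shows that $Y$ lies over $\widehat R^{\psi-\eta}$. If $\psi(h)\le c$, then $(\psi+\eta)(h)\le c$ or $(\psi-\eta)(h)\le c$. So only finitely many $h\in\operatorname{supp}Y$ have $\psi(h)\le c$. The components of $Y$ lie over $S$, and therefore $\psi\in\Sigma(A)$. ∎

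## 3. Proof of Theorem A

### 3.1. From a chain complex to a square matrix

Write $\Lambda=\mathbb ZG$. Modules are right modules, and matrices act on columns. A *balanced complex* for $G$ is a complex of finitely generated based free $\Lambda$-modules
$$0\to C_3\xrightarrow{\partial_3}C_2\xrightarrow{\partial_2}C_1\xrightarrow{\partial_1}C_0=\Lambda\to0$$
with the following properties.

- **(C1)** The augmented sequence $C_2\to C_1\to\Lambda\to\mathbb Z\to0$ is exact.
- **(C2)** The Euler characteristic is zero.
- **(C3)** The matrix $\partial_3$ has a left inverse over every ring $\Lambda'\supseteq\Lambda$ in which $1-g^2$ is a unit for some $g\in G$.

Condition (C3) is vacuous if $C_3=0$. The square in it allows for non-orientable duality groups.

**Lemma 3.** *Extend the scalars of a balanced complex to a ring $\Lambda'\supseteq\Lambda$. Suppose that $\sigma\colon C_0\to C_1$ and $\rho\colon C_2\to C_3$ are $\Lambda'$-linear and that $\partial_1\sigma$ and $\rho\partial_3$ are invertible. Then*
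$$A=\begin{pmatrix}\partial_2&\sigma\\ \rho&0\end{pmatrix}\colon C_2\oplus C_0\to C_1\oplus C_3$$
*is square, and over $\Lambda'$ we have $H_0=H_3=0$, $H_1\cong\operatorname{coker}A$ and $H_2\cong\ker A$.*

*Proof.* The matrix is square by (C2). The map $\partial_1$ is onto, $\partial_3$ is injective, and
$$C_1=\ker\partial_1\oplus\operatorname{im}\sigma,\qquad C_2=\ker\rho\oplus\operatorname{im}\partial_3.$$
So $A$ is the direct sum of two isomorphisms, $\sigma\colon C_0\to\operatorname{im}\sigma$ and $\rho\colon\operatorname{im}\partial_3\to C_3$, and the map $\partial_2\colon\ker\rho\to\ker\partial_1$. This last map has kernel $H_2$ and cokernel $H_1$. ∎

Given $\phi\ne0$, choose $g\in G$ with $\phi(g)>0$. By (C1) there is $\sigma$ over $\Lambda$ with $\partial_1\sigma=1-g$. The element $1-g^2$ is a unit in $\widehat\Lambda^\phi$. So (C3) and Lemma 1(ii) give $\rho$ over $\Lambda$ with $\rho\partial_3=I-E$ and $v_\phi(E)>0$. Let $A$ be the resulting matrix over $\Lambda$, and put
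$$U=\{\psi:\psi(g)>0,\ v_\psi(E)>0\}.$$
We call $(U,A)$ a *chart*. The set $U$ contains $\phi$ and is a finite intersection of half-spaces $\{\psi:\psi(h)>0\}$ with $h\in H$.

For $\psi\in U$, Lemma 1(i) shows that Lemma 3 applies over $\widehat\Lambda^\psi$. By (C1) and (S),
$$\Sigma(G)\cap U=\Sigma(A)\cap U. \tag{1}$$

### 3.2. The polytope

**Proposition 4.** *If $G$ is agrarian and has a balanced complex, then $\Sigma(G)$ is determined by an integral polytope.*

*Proof.* Embed $\Lambda$ in a skew field $K$. Let $R=K[H]$ be the ordinary group ring, with basis $(t^h)_{h\in H}$. The map $g\mapsto g\,t^{[g]}$ embeds $\Lambda$ as a graded subring of $R$. By Proposition 2, $\Sigma(A)$ is determined by an integral polytope for every square matrix $A$ over $\Lambda$. (The empty set is determined by any polytope.)

The face $F_\phi(P+P')$ determines $F_\phi(P)$ and $F_\phi(P')$, since their product is the set of $(p,p')\in P\times P'$ with $p+p'\in F_\phi(P+P')$. Hence the sets determined by integral polytopes are closed under finite unions and intersections. They include each half-space $\{\psi(h)>0\}$, which is determined by the segment $[0,h]$.

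By compactness of the unit sphere, finitely many charts $(U_i,A_i)$ cover $V\setminus\{0\}$. By (1), $\Sigma(G)=\bigcup_i\big(U_i\cap\Sigma(A_i)\big)$, and the result follows. ∎

### 3.3. The four classes

It remains to check the hypotheses of Proposition 4.

**Class (4).** Take a finite presentation with one more generator than relators. The chain complex of the universal cover of its presentation complex is balanced, with $C_3=0$.

**Class (1).** The standard presentation has $n+1$ generators and $n$ relators, so it gives a balanced complex. A descending HNN extension of a group $J$ maps onto $\mathbb Z$, with kernel a directed union of copies of $J$. By (L), it is agrarian whenever $J$ is a torsion-free group in $\mathcal C$. This applies when $J$ is free.

**Class (3).** Start with the free resolution given by a finite $K(G,1)$ with one vertex. Since $\operatorname{cd}G=3$, the module $\ker\partial_2$ is projective. It has a finite free resolution, so it is stably free. Add to $C_2$ a finitely generated free summand, mapped to zero, so that $\ker\partial_2$ becomes free. Take this kernel as $C_3$.

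The result is a resolution, so (C1) holds. Poincaré duality modulo 2 gives (C2). For $\Lambda'$ and $g$ as in (C3), duality with orientation module $\mathcal O$ gives
$$H^3(G;\Lambda')\cong H_0(G;\Lambda'\otimes\mathcal O).$$
The right side is a quotient of $\Lambda'/\Lambda'(1-g^2)=0$. Thus the map $r\mapsto r\partial_3$ on rows over $\Lambda'$ is onto, which is (C3).

**Class (2).** Let $G=\pi_1M$, and cap off any boundary spheres. If $M$ is closed, a cell structure with one vertex gives a balanced complex by the same duality argument. Otherwise $M$ is homotopy equivalent to a finite 2-complex, and $\chi(M)=\chi(\partial M)/2\le0$. So $G$ has a presentation with more generators than relators. Adding trivial relators if necessary gives a balanced complex.

We may assume $\Sigma(G)\neq\emptyset$, and must show that $G$ is agrarian. As an open cone, $\Sigma(G)$ contains an epimorphism $\phi\colon G\to\mathbb Z$. By the loop theorem, $\phi$ is dual to a properly embedded oriented surface whose components are $\pi_1$-injective [He, Chapter 6].

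Let $\Gamma$ be the graph dual to this surface. Then $\phi$ factors through the free quotient $\pi_1\Gamma$ of $G$, so $\pi_1\Gamma\cong\mathbb Z$ by (H). Cut $M$ along a component $T$ that corresponds to an edge in the cycle of $\Gamma$. This writes $G$ as an HNN extension with edge group $\pi_1T$ and character $\pm\phi$. By (H), after possibly inverting the stable letter, $G$ is a descending HNN extension of $\pi_1T$.

An orientable surface group is free or free-by-$\mathbb Z$, so it is torsion-free and lies in $\mathcal C$. Hence $G$ is agrarian, as in class (1). This proves Theorem A. ∎

## 4. Proof of Theorem B

The denominator in Proposition 2 is not canonical. The determinant gives a canonical polytope, in which only vertices matter. We study it as a function on $V$.

### 4.1. Polytopes as concave functions

Each $v_\phi$ extends to a valuation on $D$ by $v_\phi(q^{-1}p)=v_\phi(p)-v_\phi(q)$. Thus
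$$v_\phi(xy)=v_\phi(x)+v_\phi(y),\qquad v_\phi(x\pm y)\ge\min\{v_\phi(x),v_\phi(y)\}.$$
For $x=q^{-1}p\ne0$, define the continuous function
$$f_x(\phi)=v_\phi(x)=\min_{P(p)}\phi-\min_{P(q)}\phi.$$
A polytope $P$ is determined by the function $\phi\mapsto\min_P\phi$, and Minkowski sums correspond to sums of functions. So $P(x)$ is the single polytope $P$ exactly when $f_x(\phi)=\min_P\phi$ for all $\phi$.

For generic $\phi$, let $\ell_\phi(x)\in H$ be the unique element with $\phi(\ell_\phi(x))=v_\phi(x)$. It is the difference of the $\phi$-minimal points of $\operatorname{supp}p$ and $\operatorname{supp}q$, so it takes finitely many values as $\phi$ varies.

**Lemma 5.** *Let $x\in D^\times$.*

- **(i)** *If $f_x$ is concave on an open convex set $N$, and $\phi\in N$ is generic, then $v_\psi(x)\le\psi(\ell_\phi(x))$ for all $\psi\in N$.*
- **(ii)** *If $f_x$ is concave on $V$, then $P(x)$ is a single integral polytope. In that case $\phi$ lies in a vertex cone if and only if $f_x$ is affine near $\phi$.*

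*Proof.* (i) Near $\phi$, the function $f_x$ equals $\psi\mapsto\psi(\ell_\phi(x))$. A concave function lies below its tangent planes.

(ii) Let $P$ be the convex hull of all the $\ell_\phi(x)$. By (i), $f_x(\psi)\le\min_P\psi$. Equality holds for generic $\psi$, since $\ell_\psi(x)\in P$, and hence everywhere by continuity.

On $N_w$ we have $f_x(\psi)=\psi(w)$. Conversely, suppose that $f_x$ is affine near $\phi$, and let $a\in F_\phi(P)$. The non-negative function $\psi(a)-f_x(\psi)$ vanishes at $\phi$ and is affine nearby, so it vanishes nearby. This determines $a$, so $F_\phi(P)$ is a point. ∎

The Dieudonné determinant is a homomorphism $GL_n(D)\to D^\times/[D^\times,D^\times]$. So $f_A:=f_{\det A}$ is well defined, and $f_{AX}=f_A+f_X$. The function $f_A$ is unchanged by swapping rows or by adding a left multiple of one row to another.

We use Schur's formula, which is block row elimination. For invertible $A$,
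$$\det\begin{pmatrix}A&b\\c&d\end{pmatrix}=\det A\cdot\det(d-cA^{-1}b), \tag{2}$$
and the block matrix is invertible exactly when $d-cA^{-1}b$ is.

If all entries of $E\in M_n(D)$ have $v_\phi>0$, then $I-E$ is invertible and
$$f_{I-E}(\phi)=0. \tag{3}$$
Indeed, the top left entry has valuation $0$, and its Schur complement has the same form as $I-E$. So (3) follows by induction on $n$.

### 4.2. Proof of (a)

Let $\chi\colon H\to\mathbb Z$ be onto. Let $D_\chi\subseteq D$ be the skew field of fractions of $K*\ker\chi$, and let $z\in R$ be a homogeneous unit of $\chi$-degree $1$. Then $R$ lies in the skew Laurent polynomial ring $D_\chi[z^{\pm1}]\subseteq D$.

This ring is Euclidean, so row operations over it make $A$ triangular. Clear denominators in the product of the diagonal entries. This gives $\det A=q^{-1}p$ with $p\in R$ and $q\in K*\ker\chi$. Since $\chi$ vanishes on $\operatorname{supp}q$,
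$$f_A(\phi+s\chi)=\min_{P(p)}(\phi+s\chi)-v_\phi(q),$$
which is concave in $s$.

So $f_A$ is concave on every line of rational direction, and by continuity on $V$. Now apply Lemma 5(ii). ∎

### 4.3. Proof of (b)

Lemma 1(ii) gives $X$ over $R$ with $AX=I-E$ and $v_\psi(E)>0$ for all $\psi$ near $\phi$. By (3), $X$ is invertible over $D$ and $f_A+f_X=0$ near $\phi$. Both summands are concave by §4.2, so both are affine near $\phi$. Now apply Lemma 5(ii). ∎

### 4.4. Proof of (c)

Fix a generic $\phi\in N_w$. By Lemma 1(iii), every non-zero element of $R$ is a unit in $\widehat R^\phi$. So $D$ embeds in $\widehat R^\phi$, and the embedding preserves $v_\phi$. Expand an entry $x=(A^{-1})_{ij}$ in this ring:
$$x=m_0+m_1+\cdots,\qquad 0\ne m_k\in R_{h_k},\qquad \phi(h_0)<\phi(h_1)<\cdots.$$
The equations $AA^{-1}=A^{-1}A=I$ are identities of formal series. It therefore suffices to show that this series lies in $\widehat R^\psi$ for every $\psi\in N_w$. We may assume that it is infinite, so that $\phi(h_k)\to\infty$.

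Put $r_k=m_0+\dots+m_{k-1}\in R$, and consider the tail $x_k=x-r_k\in D^\times$. Note that $\ell_\phi(x_k)=h_k$. With $e_i,e_j$ the standard basis columns, form the matrix
$$B_k=\begin{pmatrix}A&e_j\\ e_i^{\mathsf T}&r_k\end{pmatrix}.$$
Its entries lie in $R$, and its Schur complement is $-x_k$. By (2), $f_{x_k}=f_{B_k}-f_A$. Here $f_{B_k}$ is concave by §4.2, and $f_A$ is linear on $N_w$. So $f_{x_k}$ is concave on $N_w$, and Lemma 5(i) gives
$$v_\psi(x_k)\le\psi(h_k)=v_\psi(m_k)\qquad\text{for all }\psi\in N_w.$$
Since $x_{k+1}=x_k-m_k$, it follows that $v_\psi(x_{k+1})\ge v_\psi(x_k)$. By induction,
$$\psi(h_k)\ge v_\psi(x_k)\ge v_\psi(x)\qquad\text{for all }k\text{ and all }\psi\in N_w. \tag{4}$$

Given $\psi\in N_w$, choose $\varepsilon>0$ with $\psi-\varepsilon\phi\in N_w$. Applying (4) to this character gives
$$\psi(h_k)\ge v_{\psi-\varepsilon\phi}(x)+\varepsilon\,\phi(h_k)\longrightarrow\infty.$$
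So the series lies in $\widehat R^\psi$. This proves Theorem B. ∎

**Corollary 6.** *Let $A$ be a square matrix over a graded subring $S\subseteq R$, invertible over $D$. Then $\Sigma(A)$ is a union of vertex cones of $P(A)$.*

*Proof.* By (b), $\Sigma(A)$ lies in the union of the vertex cones. For $\psi\in N_w$, the two-sided inverse from (c) is the only right inverse over $\widehat R^\psi$. Whether its components lie over $S$ does not depend on $\psi$. ∎

## 5. The refinements

We now recover the sharper statements of [Ki, §§5.6–5.9].

If $C_*$ is a finite based free complex and $C_*\otimes D$ is acyclic, its *torsion* is
$$\tau=\det(\partial+\gamma\colon C_{\rm even}\otimes D\to C_{\rm odd}\otimes D),$$
where $\gamma$ is any chain contraction. It is defined up to sign and does not depend on $\gamma$.

**Theorem C.** *Let $G$ be a non-cyclic group with a balanced complex $C_*$, and let $\Lambda=\mathbb ZG$ be a graded subring of a crossed product $R$. Assume that $H_1(G;D)=0$; this is automatic if $\Sigma(G)\ne\emptyset$. Then:*

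1. *$C_*\otimes D$ is acyclic, and $P(\tau)$ is a single integral polytope.*
2. *$\Sigma(G)$ is a union of connected components of the sets $N_w\setminus\{0\}$, where $w$ runs over the vertices of $P(\tau)$.*
3. *If $C_*$ is a resolution of $\mathbb Z$, which is automatic when $C_3=0$, then $\Sigma(G)=\Sigma^\infty(G;\mathbb Z)$.*

The set $N_w\setminus\{0\}$ is disconnected only when $H$ has rank one and $P(\tau)$ is a point. Statement 2 is what [Ki] calls a marking of vertices.

*Proof.* Since $\Lambda$ is a domain, $G$ is torsion-free. By (C1) and (C3), Lemma 3 applies over $D$. It shows that $H_1(G;D)=0$, invertibility of $A$, and acyclicity are equivalent.

By (3), the maps $\sigma,\rho$ of any chart may be used here. If $\Sigma(G)\ne\emptyset$, then some chart matrix is invertible over $D$, by (1) and Proposition 2. So $H_1(G;D)=0$ in that case.

The splittings in Lemma 3 give a chain contraction over $D$. Put $\gamma_0=\sigma(\partial_1\sigma)^{-1}$ and $\gamma_2=(\rho\partial_3)^{-1}\rho$. Let $\gamma_1$ vanish on $\operatorname{im}\sigma$ and invert $\partial_2\colon\ker\rho\to\ker\partial_1$. This gives
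$$\tau=\det A\cdot\det(\partial_1\sigma)^{-1}\det(\rho\partial_3)^{-1}. \tag{5}$$
By (3), it follows that $f_\tau=f_A$ on $U$ for every chart $(U,A)$.

Hence $f_\tau$ is locally concave on $V\setminus\{0\}$. If $H$ has rank at least 2, then $f_\tau$ is concave on every line that misses $0$, and by continuity on $V$.

If the rank is at most 1, choose $g\ne1$ in the kernel of $G\to H$, which is possible because $G$ is not cyclic. Both $1-g$ and $1-g^2$ are non-zero elements of $K$. So there are $\sigma,\rho$ over $R$ with $\partial_1\sigma=1$ and $\rho\partial_3=I$. By (5), $\tau$ is the determinant of a matrix over $R$, and again $f_\tau$ is concave. In both cases Lemma 5(ii) proves statement 1.

Let $W=\bigsqcup_w (N_w\setminus\{0\})$. It is the set of non-zero characters near which $f_\tau$ is affine. Inside a chart $(U,A)$ it therefore agrees with the union of the vertex cones of $P(A)$. By (1) and Corollary 6, $\Sigma(G)\subseteq W$, and membership of $\Sigma(G)$ is locally constant on $W$. This proves statement 2.

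If $C_3=0$, acyclicity over $D$ makes $\partial_2$ injective, so $C_*$ is a resolution. Finally, let $\phi\in\Sigma(G)$ lie in a chart $(U,A)$. Then $A$ is onto over $\widehat\Lambda^\phi$. It is also injective, because $BA=qI$ as in Proposition 2 and $\widehat R^\phi$ is a domain. Lemma 3 and (S) prove statement 3. ∎

### The $L^2$-torsion polytope

Let $G$ be finitely generated and torsion-free, and suppose that it satisfies the Atiyah conjecture. Put $G_0=\ker(G\to H)$. Take $K$ to be the Linnell skew field $\mathcal D(G_0)$, and let $R=K*H$. Then $D=\mathcal D(G)$ [Lü, Lemma 10.69]. For a finite $L^2$-acyclic $K(G,1)$, the class of $P(\tau)$ up to translation is the $L^2$-torsion polytope $P_{L^2}(G)$ of [FL].

Theorem B(b) with $\phi=0$ says that $P(A)$ is a point for every $A\in GL_n(R)$. So elements of the Whitehead group have trivial polytope, and any finite free resolution computes $P_{L^2}(G)$. Thus, when $C_*$ is a resolution, Theorem C marks the vertices of $P_{L^2}(G)$ itself. By (L) and (H), this includes all non-cyclic groups of class (1).

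For fibred 3-manifolds with non-cyclic group, Friedl and Lück [FL] identify $P_{L^2}(G)$ with the dual Thurston ball, up to translation and scale. As in [Ki, §5.9], quoting this identification gives Thurston's fibred-face theorem.

The remaining assertion in the theorems of Kielak's introduction is that $P_{L^2}(G)$ is a point when $G$ is also amenable and $G\not\cong\mathbb Z$. It follows by Funke's argument [Fu]. If $G_0=1$, then $G=\mathbb Z^d$ with $d\ge2$, and the torus has trivial torsion. If $G_0\ne1$, then $K$ is the Ore localisation of $\mathbb ZG_0$ by Tamari's theorem [Ta], so it is flat. For a finite free resolution $C_*$, the complex $C_*\otimes_\Lambda R\cong C_*\otimes_{\mathbb ZG_0}K$ therefore has homology $\mathbb Z\otimes_{\mathbb ZG_0}K=0$. So it has a chain contraction over $R$. Then $\tau$ is the determinant of a matrix in $GL_n(R)$, and its polytope is a point.
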